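\documentclass[aps,prl,onecolumn,nofootinbib]{revtex4}
\usepackage{amsmath,amssymb,bm}

\begin{document}

\title{Instability of anisotropic Friedmann-Robertson-Walker universes in nonlinear massive gravity}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Nonlinear massive gravity has an attractor with a Friedmann-Robertson-Walker (FRW) physical metric and anisotropic St\"uckelberg fields, whose neighborhood can be free of ghosts. We show that it is nevertheless unstable. We derive necessary and sufficient conditions, in closed form, for the short-wavelength stability of all five graviton modes on any diagonal Bianchi type--I solution with matter and a flat FRW fiducial metric. Near the attractor, either a mode has negative energy or a squared sound speed changes sign with direction. In the second case, every small deformation with anisotropic stress, homogeneous or not, has a gradient instability. This holds for any expansion history and for all couplings outside one tuned relation. For a de Sitter fiducial metric, in the limit where the mass term does not affect the expansion, we also show that no diagonal St\"uckelberg anisotropy, however large, is stable in a de Sitter phase or throughout the matter era.
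\end{abstract}

\maketitle

{\bf Introduction.~}
A graviton mass would change gravity at the largest distances, and it could be responsible for the accelerated expansion of the universe. The linear theory \cite{FP} is old, but its nonlinear extensions generally contain the Boulware-Deser ghost \cite{BD}. The theory of de Rham, Gabadadze and Tolley \cite{dRGT} avoids this ghost for any fiducial metric \cite{HRS}. The stability of the remaining five modes still has to be examined on each background.

Homogeneous and isotropic solutions come in two branches. The normal branch is subject to the Higuchi bound \cite{Higuchi,FT}. The self-accelerating branch \cite{GLM11} has vanishing kinetic terms, and acquires a ghost when it is slightly deformed \cite{DGM}.

G\"umr\"uk\c{c}\"uo\u{g}lu, Lin and Mukohyama \cite{GLM} proposed a way out. Among axisymmetric Bianchi type--I vacua they found an attractor with a Friedmann-Robertson-Walker (FRW) physical metric and anisotropic St\"uckelberg fields. With De Felice \cite{DGLM,review}, they showed that two kinetic terms vanish on this attractor, but that nearby solutions are ghost-free for a range of parameters and initial conditions. This suggested a healthy region of solutions. Similar fixed points exist in bigravity \cite{MAFM}.

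The absence of ghosts does not exclude gradient instabilities. To our knowledge, the sound speeds of the even-parity modes near the attractor have not been determined. On general backgrounds, the helicity-2 modes were recently shown to follow the light cone when the cubic mass term is absent, while the helicity-1 and helicity-0 characteristics were left open \cite{dRKTW}.

In this paper we obtain the short-wavelength action of all five modes on any diagonal Bianchi type--I solution, with all three mass terms and with matter. We then classify the fixed points without assuming axisymmetry and test each of them. The main result is the dispersion relation (\ref{main}), which shows that the attractor of \cite{GLM} is unstable even in the ghost-free range of \cite{DGLM}. Finally, we consider configurations far from the fixed points.

{\bf The action and background.~}
In units $M_{Pl}=1$, the action is
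\begin{equation}
I=\int d^4x\sqrt{-g}\left[\tfrac12R-U(X)\right]+I_{\rm m},\qquad
U=\sum_{n=0}^3\beta_ne_n(X),\qquad X=\sqrt{g^{-1}f},
\end{equation}
where $e_n$ are the elementary symmetric polynomials. The matter Lagrangian is minimally coupled, of first order in derivatives, and contains no derivatives of the metric. In the notation of \cite{GLM},
\begin{equation}
\beta_0=\Lambda-m_g^2(6+4\alpha_3+\alpha_4),\quad
\beta_1=m_g^2(3+3\alpha_3+\alpha_4),\quad
\beta_2=-m_g^2(1+2\alpha_3+\alpha_4),\quad
\beta_3=m_g^2(\alpha_3+\alpha_4).
\end{equation}
We take
\begin{equation}
g=-dt^2+\sum_ia_i^2(t)(dx^i)^2,\qquad f=-d\tau^2+\alpha^2(\tau)\sum_i(d\phi^i)^2,
\end{equation}
with background St\"uckelberg fields $\tau=\tau(t)$ and $\phi^i=x^i$. The eigenvalues of $X$ are $\lambda_0=\dot\tau>0$ and $\lambda_i=\alpha/a_i$. We define
\begin{equation}
H_i=\frac{\dot a_i}{a_i},\quad H_f=\frac{\alpha'}{\alpha}>0,\quad h_\mu=H_f\lambda_\mu,\quad
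\Delta_i=H_i-h_i,\quad s_\mu=\beta_2+\beta_3\lambda_\mu,
\end{equation}
where a prime denotes $d/d\tau$. Then $\dot\lambda_i=(h_0-H_i)\lambda_i$. Components refer to the orthonormal frame $e^\mu$ of $g$, and $\partial_i\equiv a_i^{-1}\partial/\partial x^i$. Sums over the labels of background quantities are written explicitly. When $i,j,k$ label such quantities in one formula, they are distinct.

The couplings enter mostly through
\begin{equation}
P(x,y)=\beta_1+\beta_2(x+y)+\beta_3xy,\qquad P_{\mu\nu}=P(\lambda_\rho,\lambda_\sigma),
\end{equation}
where $\{\rho,\sigma\}$ is the pair complementary to $\{\mu,\nu\}$. We shall often use $P(x,\lambda_k)-P(y,\lambda_k)=(x-y)s_k$. The stress tensor of the mass term is $T^\mu{}_\nu=-{\rm diag}(V_\mu)$, with $V_\mu=U|_{\lambda_\mu=0}$. It satisfies
\begin{equation}
V_\mu-V_\nu=(\lambda_\nu-\lambda_\mu)P_{\mu\nu},\qquad
\partial V_\mu/\partial\lambda_\nu=P_{\mu\nu}\qquad(\mu\neq\nu).
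\label{V}
\end{equation}
Its conservation is the St\"uckelberg equation
\begin{equation}
{\cal E}\equiv\sum_iP_{0i}\Delta_i=0 .
\label{E}
\end{equation}

{\bf Fixed Points.~}
By a fixed point we mean a solution with constant $\lambda_\mu$, in vacuum or with a perfect fluid. Then $H_i=h_0\equiv H$, so the physical metric is FRW. For a de Sitter fiducial metric $H$ is constant. In general we write $\varepsilon_H=-\dot H/H^2$.

The Einstein equations give $V_1=V_2=V_3$. Since $V_0$ is constant, conservation gives $V_0=V_i$ as well. Hence
\begin{equation}
(\lambda_\mu-\lambda_\nu)P_{\mu\nu}=0\qquad\text{for all }\mu\ne\nu .
\label{fp}
\end{equation}
In discussing fixed points we exclude the tuning $\beta_2^2=\beta_1\beta_3$. Then $P(x,\cdot)$ has at most one zero for each $x$. If three eigenvalues were distinct, Eq.~(\ref{fp}) would make all three of them zeros of $P(x,\cdot)$, with $x$ the fourth eigenvalue. So at most two distinct values occur, and up to a relabeling of the axes there are three cases.

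\underline{\it Case I.} $\lambda_1=\lambda_2=\lambda_3=\lambda$.~~Either $\lambda_0=\lambda$, which is the normal branch, or $\lambda_0\neq\lambda$ and $P(\lambda,\lambda)=0$, which is the self-accelerating branch.

\underline{\it Case II.} $\lambda_0=\lambda_2=\lambda_3\ne\lambda_1$.~~Here $P(\lambda_2,\lambda_2)=0$. For a de Sitter fiducial metric, this is the fine-tuned Case II of \cite{GLM}.

\underline{\it Case III.} $\lambda_0=\lambda_1=\lambda_\parallel$ and $\lambda_2=\lambda_3=\lambda_\perp\neq\lambda_\parallel$.~~Here $P(\lambda_\parallel,\lambda_\perp)=0$, and the only non-zero $P_{\mu\nu}$ are
\begin{equation}
p\equiv P_{01}=(\lambda_\perp-\lambda_\parallel)s_2,\qquad
q\equiv P_{23}=(\lambda_\parallel-\lambda_\perp)s_1,\qquad
pq=(\lambda_\parallel-\lambda_\perp)^2(\beta_1\beta_3-\beta_2^2)\neq0 .
\label{pq}
\end{equation}
The mass term acts as a cosmological constant $\beta_0+\beta_1(\lambda_\parallel+\lambda_\perp)+\beta_2\lambda_\parallel\lambda_\perp$. Any expanding flat FRW solution of general relativity with this constant is realized by choosing the fiducial metric so that $H_f=H/\lambda_\parallel$. For constant $H_f$, this is the solution of \cite{GLM}.

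{\bf Perturbations.~}
We use the vielbein form of the mass term \cite{HR} and the St\"uckelberg decomposition of \cite{AGS}. The cancellation of higher derivatives on general backgrounds is known \cite{Mirbabayi,KO}, as is the fact that a background can supply a kinetic term for the helicity-0 mode \cite{dRTZ}. We recall the general structure and then compute the coefficients.

Write the fiducial vielbein as $f^\mu={\sf X}^\mu{}_\nu e^\nu$, with ${\sf X}=X$ on the background. For perturbed fields, ${\sf X}$ and $X$ differ by a Lorentz transformation of order ${\sf X}_{[\mu\nu]}$. Since $U$ is stationary under Lorentz transformations of a symmetric matrix, $U(X)-U({\sf X})$ is quadratic in ${\sf X}_{[\mu\nu]}$.

A St\"uckelberg perturbation $\xi^\mu$ changes ${\sf X}^\mu{}_\nu$ by $\nabla_\nu\xi^\mu+O(\xi)$. In $U({\sf X})$, the terms quadratic in $\nabla\xi$ are $2\times2$ minors, which lose a derivative after integration by parts. Now set $\xi_\mu=A_\mu+\nabla_\mu\varphi$, so that $\nabla\nabla\varphi$ drops out of ${\sf X}_{[\mu\nu]}$. Terms of the form $\nabla\varphi\nabla\nabla\varphi$ also lose a derivative by parts. The quadratic action therefore has at most two derivatives. On any background, its two-derivative part is
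\begin{equation}
L=L_{\rm EH}^{(2)}+\tfrac12\delta g_{\mu\nu}\delta T^{\mu\nu}
+{\sf K}^{\mu\nu\rho\sigma}F_{\mu\nu}F_{\rho\sigma}
+{\sf C}^{\mu\nu\rho}F_{\mu\nu}\partial_\rho\varphi
+{\sf Z}^{\mu\nu}\partial_\mu\varphi\partial_\nu\varphi .
\label{gen}
\end{equation}
Here $F=dA$, and $\delta T$ is the change of $T$ under $\delta X_{\mu\nu}=\partial_\mu\partial_\nu\varphi$. The tensor ${\sf K}$ is algebraic in $X$, while ${\sf C}$ and ${\sf Z}$ depend smoothly on the background and its derivatives.

Eq.~(\ref{gen}), with frozen coefficients, governs short wavelengths. Matter perturbations mix with $\delta g$ through terms with at most one derivative, so they decouple in this limit.

On a Bianchi type--I background, let $\tau\to\tau+\xi^0$ and $\phi^i=x^i+\xi^i/\alpha$. The first-order change $Y$ of ${\sf X}$ is
\begin{equation}
Y^0{}_0=\dot\xi^0,\quad Y^0{}_i=\partial_i\xi^0,\quad Y^i{}_0=\dot\xi^i-h_0\xi^i,\quad
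Y^i{}_j=\partial_j\xi^i+h_i\xi^0\delta^i_j .
\end{equation}
At second order, ${\sf X}^i{}_i$ changes by $H_f\xi^0\partial_i\xi^i+O[(\xi^0)^2]$.

Let $U_\mu$ and $U_{\mu\nu}$ denote derivatives of $U$ with respect to the eigenvalues. As a function of one pair of eigenvalues,
\[
U={\rm const}+P_{\mu\nu}(\lambda_\mu+\lambda_\nu)+U_{\mu\nu}\lambda_\mu\lambda_\nu .
\]
The off-diagonal entries of $Y$ change the product of this pair by $-Y^\mu{}_\nu Y^\nu{}_\mu$. They change the square of its sum by $(Y^i{}_j-Y^j{}_i)^2$ or by $-(Y^0{}_i+Y^i{}_0)^2$. Different pairs do not mix at second order, by reflection symmetry. The quadratic part of $-U$ is thus
\begin{equation}
L_\xi=-\sum_iU_i\,\delta^{(2)}{\sf X}^i{}_i-\sum_{\mu<\nu}U_{\mu\nu}(Y^\mu{}_\mu Y^\nu{}_\nu-Y^\mu{}_\nu Y^\nu{}_\mu)
+\sum_i\frac{K_i}{2}(Y^0{}_i+Y^i{}_0)^2-\sum_{i<j}\frac{G_{ij}}{2}(Y^i{}_j-Y^j{}_i)^2,
\end{equation}
where
\begin{equation}
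K_i=\frac{P_{0i}}{\lambda_0+\lambda_i},\qquad G_{ij}=\frac{P_{ij}}{\lambda_i+\lambda_j}.
\end{equation}

After integration by parts with the measure $a_1a_2a_3$, the first two sums reduce to $-\sum_iN_i\xi^0\partial_i\xi^i+\frac12Z_0(\xi^0)^2$, with
\begin{equation}
N_i=H_fU_i-h_0U_{0i}+h_jU_{ij}+h_kU_{ik}-\frac{1}{a_ja_k}\frac{d}{dt}(a_ja_kU_{0i})
=H_fP_{0i}-\Delta_js_k-\Delta_ks_j .
\label{N}
\end{equation}
The last step uses $U_i=P_{0i}+\lambda_0U_{0i}$ and $U_{\mu\nu}=\beta_2+\beta_3(\lambda_\rho+\lambda_\sigma)$. Note that $N_i=-\partial{\cal E}/\partial\lambda_i$. The first variation of the Lagrangian under a homogeneous $\xi^0$ is $\xi^0{\cal E}$, and so
\begin{equation}
Z_0=\frac{\partial{\cal E}}{\partial\tau}=-\sum_i\left(h_iN_i+H_f'\lambda_iP_{0i}\right).
\label{Z0}
\end{equation}

We now substitute $\xi^i=A_i+\partial_i\varphi$ and $\xi^0=-A_0-\dot\varphi$, and write $E_i=\dot A_i-\partial_iA_0$. Up to terms without derivatives, $Y^0{}_i+Y^i{}_0=E_i-(H_i+h_0)\partial_i\varphi$. The term $-N_i\xi^0\partial_i\xi^i$ gives $N_iE_i\partial_i\varphi+N_i\dot\varphi\,\partial_i^2\varphi$, and we integrate the second piece by parts. Eq.~(\ref{gen}) becomes
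\begin{equation}
L=L^{(2)}_{\rm EH}+\tfrac12\delta g_{\mu\nu}\delta T^{\mu\nu}+\tfrac12Z_0\dot\varphi^2
+\sum_i\left[\tfrac12K_iE_i^2+c_iE_i\partial_i\varphi+\tfrac12Z_i(\partial_i\varphi)^2\right]
-\tfrac12\sum_{i<j}G_{ij}F_{ij}^2,
\label{L}
\end{equation}
where
\begin{equation}
c_i=N_i-K_i(H_i+h_0),\qquad Z_i=K_i(H_i+h_0)^2+\dot N_i+(H_j+H_k-H_i)N_i .
\end{equation}
From (\ref{V}) and Lorentz covariance, the source is
\begin{equation}
\delta T^{00}=\sum_iP_{0i}\partial_i^2\varphi,\quad
\delta T^{0i}=-P_{0i}\partial_i\dot\varphi,\quad
\delta T^{ii}=P_{0i}\ddot\varphi-\sum_{j\neq i}P_{ij}\partial_j^2\varphi,\quad
\delta T^{ij}=P_{ij}\partial_i\partial_j\varphi\ \ (i\neq j).
\label{dT}
\end{equation}

This source is identically conserved. For a wave $e^{i({\bm k}\cdot{\bm x}-\omega t)}$ with physical momentum ${\bm k}$, eliminating $\delta g$ therefore gives the usual graviton exchange term $\frac12{\cal G}|\varphi|^2$. The full coefficient of $\frac12|\varphi|^2$ is then $D$, where
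\begin{equation}
{\cal G}(\omega,{\bm k})|\varphi|^2=\frac{\delta T^*_{\mu\nu}\delta T^{\mu\nu}-\frac12|\delta T^\mu{}_\mu|^2}{k^2-\omega^2},\qquad
D(\omega,{\bm k})=Z_0\omega^2+\sum_iZ_ik_i^2+{\cal G}.
\label{D}
\end{equation}

To find the energy, we keep the transverse-traceless (TT) part $\gamma_{ij}$ of $\delta g$ and eliminate the rest. Let $\rho$, $J$ and $\Theta$ be the density, transverse momentum and transverse trace of $\delta T$. By conservation, the numerator in (\ref{D}) equals
\begin{equation}
|\delta T^{\rm TT}|^2+\Big(1-\frac{\omega^2}{k^2}\Big)\Big[\frac12\Big(1-\frac{\omega^2}{k^2}\Big)|\rho|^2+{\rm Re}(\rho^*\Theta)-2|J|^2\Big].
\end{equation}
By (\ref{dT}), the square bracket is linear in $\omega^2$, and $\delta T^{\rm TT}=(k^2S-\omega^2\Pi)\varphi$ for two tensors $S$ and $\Pi$ that do not depend on $\omega$. After completing squares, the first two terms of (\ref{L}) become
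\begin{equation}
\tfrac18|\dot\gamma-2\Pi\dot\varphi|^2-\tfrac{k^2}{8}|\gamma-2S\varphi|^2
+\tfrac12\Big[\tfrac12\Big(\sum_iP_{0i}\Big)^2-\sum_iP_{0i}^2\Big]|\dot\varphi|^2+\tfrac12{\cal G}(0,{\bm k})|\varphi|^2 .
\end{equation}
The last two coefficients are fixed by the limits $\omega\to\infty$ and $\omega\to0$ of ${\cal G}$. Twice the energy is therefore
\begin{equation}
\tfrac14|\dot\gamma-2\Pi\dot\varphi|^2+\tfrac{k^2}{4}|\gamma-2S\varphi|^2+M|\dot\varphi|^2
+\sum_iK_i|E_i|^2+\sum_{i<j}G_{ij}|F_{ij}|^2-D(0,{\bm k})|\varphi|^2,
\label{energy}
\end{equation}
with $M$ given below. It is subject to the Gauss law $\sum_ik_i(K_iE_i+ic_ik_i\varphi)=0$.

We call a background stable if this energy is positive definite for every ${\bm k}\neq0$, that is, if all five modes have real non-zero frequency and positive energy. {\it A diagonal Bianchi type--I solution is stable if and only if}
\begin{align}
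&P_{\mu\nu}>0\quad\text{for all }\mu\neq\nu,\label{S1}\\
&M\equiv Z_0+\tfrac12\Big(\sum_iP_{0i}\Big)^2-\sum_iP_{0i}^2>0,\label{S2}\\
&W({\bm k})\equiv\frac{(\sum_ic_ik_i^2)^2}{\sum_iK_ik_i^2}-D(0,{\bm k})>0\quad\text{for all }{\bm k}\neq0.\label{S3}
\end{align}
To see this, note that the first two terms of (\ref{energy}) can be set to zero by the choice of $\gamma$ and $\dot\gamma$. Taking ${\bm k}$ along one axis and ${\bm E}$ or ${\bm A}$ along another gives (\ref{S1}). Taking only $\dot\varphi\ne0$ gives (\ref{S2}). Minimizing over ${\bm E}$ subject to the Gauss law leaves $W|\varphi|^2$ plus non-negative squares, which gives (\ref{S3}) and also shows sufficiency.

For isotropic expansion, $H_i=H$, the function $W$ simplifies to
\begin{equation}
W=\frac{{\cal N}^2}{{\cal K}}-(3H+2h_0){\cal N}-\sum_i\dot N_ik_i^2-{\cal G}(0,{\bm k}),\qquad
{\cal N}=\sum_iN_ik_i^2,\quad{\cal K}=\sum_iK_ik_i^2 .
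\label{Wiso}
\end{equation}

{\bf Local Stability.~}
Apart from the normal branch, every fixed point has some $K_i=0$. As in \cite{DGM,DGLM}, we therefore examine the solutions close to it. Case I serves as a check on the formulas above.

\underline{\it Case I.}~~On the normal branch with constant $H$, all $P_{\mu\nu}$ equal one number $P$, and $N_i=H_fP$. We find $M=W/k^2=\frac32P(P-2HH_f)$. The Fierz-Pauli mass is $m^2=\lambda P$, so stability is exactly the Higuchi bound $m^2>2H^2$.

Near the self-accelerating branch the three $\Delta_i$ have the same sign. Eq.~(\ref{E}) is then incompatible with (\ref{S1}), in agreement with \cite{DGM}.

For a quantitative check, take $\lambda_0=r\lambda$, $\lambda_1=\lambda(1-2\sigma)$ and $\lambda_{2,3}=\lambda(1+\sigma)$, with $|\sigma|\ll1$. At leading order, with $s=\beta_2+\beta_3\lambda$,
\[
K_1=-2K_2=\frac{2s\sigma}{1+r},\qquad G_{ij}=G=\frac{(r-1)s}{2},\qquad \frac{N_i^2}{Z_0}=\frac{4G}{3}.
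\]
Eliminating $\varphi$ from (\ref{L}) shows that the three non-tensor values of $\omega^2$ are the eigenvalues of $GK_i^{-1}(k^2\delta_{ij}+\frac13k_ik_j)$. One of them is $(1-r^2)k^2/(2\sigma)$. The other two have sum $(1-r^2)(2k_1^2+5k_\perp^2)/(12\sigma)$ and product $-(1-r^2)^2k^4/(6\sigma^2)$, where $k_\perp^2=k_2^2+k_3^2$. These agree with Eqs.~(45) and (50) of \cite{DGLM}, which were obtained from the full quadratic action.

\underline{\it Case II.}~~Here $P_{01}=0$ and $P_{02}=P_{03}\neq0$. Eq.~(\ref{N}) gives $N_1=0$ and $N_2=N_3=2H_fP_{02}$. Hence
\begin{equation}
M=-2(2-\varepsilon_H)HH_fP_{02}.
\end{equation}
For $\varepsilon_H<2$, which includes de Sitter expansion, $M$ and $K_2$ have opposite signs. No nearby diagonal Bianchi type--I solution is stable.

\underline{\it Case III.}~~If $p<0$ or $q<0$, then $K_1$ or $G_{23}$ is negative on the fixed point, and by continuity there are perturbations of negative energy on all nearby solutions. It remains to consider $p,q>0$.

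On the fixed point, $\Delta_1=0$ and $\Delta_2=\Delta_3=H_f(\lambda_\parallel-\lambda_\perp)$. Eqs.~(\ref{pq}) and (\ref{N}) give
\begin{equation}
N_1=3H_fp,\qquad N_2=N_3=c_2=-H_fq,\qquad K_1=\frac{p}{2\lambda_\parallel},\qquad K_2=K_3=0,\qquad
\dot N_i=-\varepsilon_HHN_i .
\end{equation}
The source (\ref{dT}) consists of two blocks of rank one, with traces $p(k_1^2-\omega^2)\varphi$ and $qk_\perp^2\varphi$. Thus
\begin{equation}
{\cal G}=\frac{[p(k_1^2-\omega^2)-qk_\perp^2]^2}{2(k^2-\omega^2)}.
\end{equation}
Choose the transverse axes so that ${\bm k}=k(\cos\theta,\sin\theta,0)$, with $0<\theta<\pi/2$. Eq.~(\ref{Wiso}) becomes
\begin{equation}
W=HH_f\,p\,k_1^2\,w(\theta),\qquad
w=(3-z)(1+\varepsilon_H-2z)-\frac{p\cos^2\theta}{2HH_f}(1-z)^2,\qquad z\equiv\frac qp\tan^2\theta .
\label{w}
\end{equation}
The variable $z$ takes all positive values. At $z=3$ we have $w<0$. As $z\to\infty$, the first term grows as $2z^2$ and the second only as $z$, so $w>0$. Therefore {\it $w$ changes sign for all $p,q>0$ and every expansion history.}

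We next show that this sign change produces a growing mode. Consider any solution, homogeneous or not, that differs from the fixed point by $O(\epsilon)$ together with its derivatives. At a given point, we eliminate $\delta g$ from (\ref{gen}). We use the gauge-invariant variables $(E_1,i\varphi,F_{12},F_{23})$, which are independent because $k_1k_2\neq0$. The Bianchi identity determines the other components of $F$:
\[
E_2=\frac{k_2E_1-\omega F_{12}}{k_1},\qquad E_3=-\frac{\omega F_{23}}{k_2},\qquad F_{13}=\frac{k_1F_{23}}{k_2}.
\]
With $C=c_1k_1^2+c_2k_2^2$, the Lagrangian has the matrix
\begin{equation}
\begin{pmatrix}
K_1&C/k_1&0&0\\
C/k_1&D&-\omega c_2k_2/k_1&0\\
0&-\omega c_2k_2/k_1&0&0\\
0&0&0&-G_{23}
\end{pmatrix}+O(\epsilon).
\label{matrix}
\end{equation}
The displayed entries take their fixed-point values, and the correction is analytic in $\omega$ near $\omega=0$.

For $\epsilon=0$ the determinant has a double root at $\omega=0$, where the third row and column vanish. At $\omega=0$, the only correction that enters the determinant at first order is therefore the third diagonal entry. This entry is the coefficient $-G_{12}$ of $\frac12F_{12}^2$.

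The coefficient $G_{12}$ is algebraic in $X$. By reflection symmetry, neither $G_{12}$ nor $T_{11}$ nor $T_{22}$ depends at first order on the off-diagonal part of the deformation of $X$. So (\ref{V}) applies to any deformation and gives
\begin{equation}
G_{12}=\frac{T_{22}-T_{11}}{\lambda_\perp^2-\lambda_\parallel^2}+O(\epsilon^2).
\end{equation}
Since $W=C^2/(K_1k_1^2)-D(0,{\bm k})$, the determinant of (\ref{matrix}) at fixed ${\bm k}$ is
\begin{equation}
K_1G_{23}\left[\frac{c_2^2k_2^2}{k_1^2}\,\omega^2-G_{12}W\right]+O(\epsilon^2,\epsilon\omega).
\end{equation}
The double root splits into two roots of order $\epsilon^{1/2}$, which satisfy
\begin{equation}
\boxed{\ \frac{\omega^2}{k^2}=\frac{\lambda_\parallel\,(T_{22}-T_{11})}{(\lambda_\perp^2-\lambda_\parallel^2)\,q}\;\frac{\cos^2\theta}{z}\;w(\theta)+O(\epsilon^{3/2}).\ }
\label{main}
\end{equation}

Suppose that $T_{22}-T_{11}$ is non-zero at order $\epsilon$ for some choice of the transverse axis. Because $w$ takes both signs, there is then an open range of directions with $\omega^2<0$, whatever the sign of the deformation. These modes grow at a rate proportional to $k$.

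The argument makes no assumption on the small kinetic coefficients $K_2$ and $K_3$, so it covers the ghost-free range of \cite{DGLM}. The result is also independent of the slicing: a fixed tilt of the time slices replaces ${\bm k}$ by ${\bm k}+O(\omega)$, which leaves the leading term of (\ref{main}) unchanged.

The trajectories that approach the attractor in \cite{GLM} do carry such a stress. On them, $H_1-H_2=3\dot\sigma_1$, and the linear deviation obeys $\ddot\sigma_1+3H\dot\sigma_1+m_\sigma^2\sigma_1=0$ with $m_\sigma^2>0$. The Einstein equations give
\begin{equation}
T_{22}-T_{11}=-3(\ddot\sigma_1+3H\dot\sigma_1)=3m_\sigma^2\sigma_1 .
\end{equation}
Thus the stress that restores the homogeneous mode also drives the instability.

The example of \cite{GLM} has $\Lambda=0$, $m_g=20H_f$, $\alpha_3=-1/20$ and $\alpha_4=1$. There $\lambda_\parallel\simeq15.4$, $\lambda_\perp\simeq2.0$, $p\simeq0.05\,m_g^2$ and $q\simeq170\,m_g^2$. At small angles $w\simeq1.35z^2-5.7z+2.35$, which is negative for $0.7^\circ\lesssim\theta\lesssim1.9^\circ$. This narrow range of directions is unstable for $\sigma_1<0$, and the other oblique directions are unstable for $\sigma_1>0$.

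{\bf Global Stability.~}
One may hope that a configuration far from the fixed points does better. We examine this for a de Sitter fiducial metric, in the limit where the mass term does not affect the expansion. That is, we send $\beta_1,\beta_2,\beta_3$ to zero by a common factor at fixed $\lambda_\mu$ and $H_f$.

The physical metric is then a flat FRW solution of general relativity, with $a_i\propto a$. The constant ratios of the $a_i$ are arbitrary, and we order them so that $h_1\le h_2\le h_3$. All three $h_i$ are proportional to $x\equiv\alpha/a$, and $\dot x/x=h_0-H$. Terms quadratic in the couplings drop out, so ${\cal G}$ is negligible and $M=Z_0=-\sum_ih_iN_i$.

Assume that the solution is stable. The $\Delta_i$ cannot all vanish, since then $N_i=H_fP_{0i}>0$ and $M<0$. Eq.~(\ref{E}) therefore requires $h_1<H<h_3$.

Choose $i=3$ if $H\ge h_2$, and $i=1$ otherwise. Then $H$ lies between $h_i$ and each of $h_j,h_k$. It follows that $Q_k\equiv P(H/H_f,\lambda_k)$ lies between $P_{0i}$ and $P_{0j}$, so it is positive, and likewise $Q_j>0$. Eqs.~(\ref{N}) and (\ref{E}) give
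\begin{equation}
N_i=H_f(3P_{0i}-Q_j-Q_k),\qquad \Delta_iN_i=-H_f(\Delta_jQ_k+\Delta_kQ_j).
\end{equation}
Combining these, we obtain
\begin{equation}
N_i=3uH_fP_{0i}>0,\qquad u=\frac{H-\bar h}{h_i-\bar h}\in(0,1),\qquad
\bar h=\frac{h_jQ_k+h_kQ_j}{Q_j+Q_k}.
\label{u}
\end{equation}
The time derivative of (\ref{E}) gives
\begin{equation}
M(h_0-H)=-H_f\dot H\sum_lP_{0l}.
\label{xdot}
\end{equation}

\underline{\it De Sitter phase.}~~Eq.~(\ref{xdot}) gives $h_0=H$, so $x$ and the $N_l$ are constant. Eq.~(\ref{Wiso}) reduces to $W={\cal N}({\cal N}/{\cal K}-5H)$. We have $N_i>0$, while $M>0$ requires another $N_j$ to be negative. Hence ${\cal N}$ changes sign with direction, and there are directions with $0<{\cal N}<5H{\cal K}$. In those directions $W<0$, a contradiction. No configuration is stable.

\underline{\it Matter era.}~~Let $H\propto a^{-3/2}$. By (\ref{xdot}), $x$ increases, so each ratio $H/h_l$ falls at least as fast as $a^{-3/2}$. For ${\bm k}$ along the axis $i$, condition (\ref{S3}) reads
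\begin{equation}
\dot N_i/N_i<3u(h_0+h_i)-3H-2h_0 .
\label{axis}
\end{equation}
The definition of $P$ also gives
\begin{equation}
\frac{d\ln P_{0i}}{d\ln x}=\sum_{j\ne i}\frac{\lambda_j}{\lambda_j-\lambda_i}\left(1-\frac{P_{0j}}{P_{0i}}\right).
\label{dP}
\end{equation}
We bound the growth of $a$ in three regimes.

(a) Suppose $10h_2\le H\le h_3/10$. Then $i=3$, $u\le0.1$ and $0.9\le uh_3/H\le1$. Eq.~(\ref{axis}) gives $\dot N_3/N_3<-1.7h_0$, so the quantity
\[
N_3\,\alpha^{1.7}\propto(uh_3/H)\,(P_{03}\,x^{0.7})\,a^{0.2}
\]
decreases. The right side of (\ref{dP}) exceeds $-2/99$, so $P_{03}\,x^{0.7}$ increases. Hence $a$ grows by less than $(10/9)^5$.

(b) Suppose $3h_1\le H\le h_2/2$. Then $i=1$ and $1/2\le u<1$. Eq.~(\ref{axis}) gives $\dot N_1/N_1<h_0-2H$, so $u\,aP_{01}/x$ decreases. Since $|\Delta_2|,|\Delta_3|\ge\Delta_1$, Eq.~(\ref{E}) gives $P_{02}+P_{03}\le P_{01}$. The right side of (\ref{dP}) is then at least $1$, so $P_{01}/x$ does not decrease. Hence $a$ grows by less than $2$.

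(c) At all other times, $H/h_3\in(\frac1{10},1)$, or $H/h_2\in(\frac12,10)$, or $H/h_1\in(1,3)$. Together, these intervals let $a$ grow by at most $(10\cdot20\cdot3)^{2/3}$.

The ratios $H/h_l$ are monotonic, so each of these ranges is crossed at most once. The total expansion during a stable period is therefore less than
\begin{equation}
(10/9)^5\cdot2\cdot600^{2/3}<250 .
\end{equation}
The bound is not optimal, but it is independent of the ratios of the couplings and of the anisotropy. For comparison, the standard matter era spans a factor of more than $2000$ in $a$.

{\bf Discussion.~}
Conditions (\ref{S1})--(\ref{S3}) decide the short-wavelength stability of any diagonal Bianchi type--I solution from background quantities alone. For a de Sitter fiducial metric and $\beta_2^2\neq\beta_1\beta_3$, they leave only one fixed point with stable solutions arbitrarily close to it: the isotropic normal branch, subject to the Higuchi bound.

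The anisotropic FRW solution remains an attractor of the homogeneous equations studied in \cite{GLM}, and our result does not conflict with the positive kinetic terms found in \cite{DGLM}. The instability is in the sound speed of oblique even-parity waves, which neither test probes. It cannot be removed by matter, by another flat FRW fiducial metric, or by a generic inhomogeneous deformation.

Eq.~(\ref{main}) applies when the growth rate exceeds $H$, which for parameters of order one means $k\gg H/\sqrt\epsilon$. We have not computed the cutoff of the effective theory on these backgrounds. If it lies above this scale, the instability is within the theory. If it does not, the theory already fails to describe these wavelengths.

We have not excluded stable periods far from the fixed points in which the mass term affects the expansion, nor treated the fixed points at the tuning $\beta_2^2=\beta_1\beta_3$. Both questions can be addressed with (\ref{S1})--(\ref{S3}). Other Bianchi types \cite{MMV} and strongly inhomogeneous St\"uckelberg configurations \cite{dRTZ} lie outside our analysis.

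\end{document}
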